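# Abelian covers of the plane with Hodge structures of K3 type: arbitrary Galois groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to\mathbb P^2$ be a Galois cover with finite abelian group $G$ and simple normal crossing branch curve. Suppose that $p_g(X)>0$ and that every intermediate cyclic cover has geometric genus at most one. Fallucca, Penegini and Ulivi classified these covers for $G=(\mathbb Z/p)^k$, where the geometric genus is at most $27$. We treat all finite abelian groups. There are only finitely many families in total, and the sharp bound is $p_g(X)\le 66$, attained by exactly one family. The transcendental cohomology always splits into pieces of K3 type, and the Mumford–Tate conjecture holds. We prove the conjecture in degree two for a larger class, with unbounded geometric genus and arbitrarily singular branch curves. We also determine which families have Hodge structures of abelian type.

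## 1. Introduction

Pardini's theory of abelian covers [Par] produces surfaces whose cohomology is assembled from that of their cyclic quotients. By a theorem of Morrison [Mor], the transcendental Hodge structure of a surface with $p_g=1$ is isomorphic to that of a K3 surface. Together these give surfaces of large geometric genus whose Hodge theory reduces to that of K3 surfaces.

Let $G$ be a finite abelian group. A *$G$-plane* is a finite Galois cover $\pi\colon X\to\mathbb P^2$ with group $G$, where $X$ is normal and connected. It is *SNC* if its branch curve $D$ has simple normal crossings. We write $\pi_*\mathcal O_X=\bigoplus_{\chi\in G^*}\mathcal O(-l_\chi)$ and consider the following condition.

> **Property ★.** Every quotient $X/H$ with $G/H$ cyclic has geometric genus at most $1$, and $p_g(X)>0$.

Bidouble covers of this kind were studied by Garbagnati and Penegini [GP], among others. Laterveer [Lat] asked for surfaces of general type whose transcendental cohomology splits into four or more pieces of K3 type. Fallucca, Penegini and Ulivi [FPU, Theorem 1.1] classified the SNC $G$-planes with Property ★ for $G=(\mathbb Z/p)^k$. They found up to $27$ pieces, and proved the Mumford–Tate and Tate conjectures for these surfaces. Our main theorem removes the restriction on the group.

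**Theorem 1.1.** *Let $G$ be any finite abelian group, let $X$ be an SNC $G$-plane with Property ★, and let $\widetilde X$ be its minimal resolution.*

1. *Over all groups $G$, such covers form only finitely many families. One has $\deg D\le10$. If $\deg D\ge5$, then $|G|$ has no prime factor other than $2$ and $3$.*
2. *One has $p_g(X)\le 66$. Equality holds exactly for the covers with group $(\mathbb Z/6)^3\times\mathbb Z/2$ given by*
$$x_1^6+x_2^6+x_3^6+x_4^6=0,\qquad y^2=c_1x_1^6+c_2x_2^6+c_3x_3^6+c_4x_4^6\tag{1}$$
*in $\mathbb P(1,1,1,1,3)$, with pairwise distinct $c_j$.*
3. *$T(\widetilde X)$ is an orthogonal sum of $p_g(X)$ Hodge structures, each isomorphic to the transcendental Hodge structure of a K3 surface.*
4. *$\widetilde X$ satisfies the Mumford–Tate conjecture, and hence the Tate conjecture.*

Point (4) holds under a weaker hypothesis and without normal crossings.

**Theorem 1.2.** *Let $X$ be a $G$-plane with arbitrary branch curve $D$. Assume one of the following:*

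- *$l_\chi\le3$ for all $\chi$, and $l_\chi=l_{\chi^{-1}}=3$ only if $\chi^2=1$;*
- *$D$ is a quintic whose components are lines and conics.*

*Then the Mumford–Tate conjecture holds for $H^2$ of any resolution of $X$.*

The first condition holds for every abelian cover branched along a quartic. It allows irreducible Hodge structures with arbitrarily large $h^{2,0}$, so it goes beyond the setting of Moonen's theorem for $h^{2,0}=1$ [Moo]. The proof compares $X$ with abelian varieties, and we determine exactly when such a comparison exists. A Hodge structure is *of abelian type* if it lies in the Tannakian category generated by the cohomology of abelian varieties.

**Theorem 1.3.** *A very general member of a family of SNC $G$-planes has $H^2$ of abelian type if and only if every character $\chi$ satisfies*
$$\min(l_\chi,l_{\chi^{-1}})\le2,\qquad\text{or}\qquad \chi^2=1\ \text{ and }\ l_\chi=3.\tag{2}$$

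Unlike [FPU], we do not tabulate the individual families of Theorem 1.1. Proposition 3.1 gives a numerical criterion for them, and Subsection 3.3 gives an explicit bound on $|G|$. We also do not prove the Mumford–Tate conjecture in the whole range (2).

Section 2 translates covers into finite groups of vectors. Section 3 proves points (1) and (2) of Theorem 1.1. Section 4 proves points (3) and (4), together with Theorems 1.2 and 1.3. Section 5 contains examples.

**Notation and conventions.** Varieties are complex and cohomology has rational coefficients. The geometric genus of a singular surface is that of a resolution. We write $T(S)$ for the orthogonal complement of the Néron–Severi group in $H^2(S)$, and $\{x\}\in[0,1)$ for the fractional part of $x$. For a finite abelian group $A$, we denote by $A_p$ its Sylow $p$-subgroup and by $A[p]$ its $p$-torsion.

The Mumford–Tate conjecture is understood over a finitely generated field of definition. It says that the connected $\ell$-adic monodromy group equals the Mumford–Tate group tensored with $\mathbb Q_\ell$.

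## 2. General results on abelian covers of the plane

Let $D$ have irreducible components $D_1,\dots,D_r$ of degrees $d_i$, and put $n=\deg D$. The group $H_1(\mathbb P^2\setminus D,\mathbb Z)$ is generated by the meridians $\gamma_i$, with the single relation $\sum d_i\gamma_i=0$. We record a character of $G$ by its values in $\mathbb Q/\mathbb Z$ on the meridians, repeating the $i$-th value $d_i$ times. This identifies $G^*$ with a finite subgroup
$$A\subset\mathbb T_n:=\Big\{a\in(\mathbb Q/\mathbb Z)^n:\ \sum a_j=0\Big\}$$
on which no coordinate vanishes identically. We call $A$ the *code* of the cover.

The cover is determined by $D$ and $A$. A *family* consists of all SNC covers with given degrees $d_i$ and given code. Subgroups $B\subset A$ correspond to intermediate covers $Y_B\to\mathbb P^2$.

For $a\in A$ put
$$l(a)=\sum_j\{a_j\},\qquad \operatorname{wt}(a)=|\operatorname{supp}a|=l(a)+l(-a).$$
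By [Par], $l(a)$ is the degree $l_\chi$ of the corresponding character. An SNC cover has only cyclic quotient singularities. Its resolution is therefore regular, and
$$p_g(Y_B)=\sum_{0\ne b\in B}\binom{l(b)-1}{2}.\tag{3}$$

We shall use two observations without comment. A subgroup supported on two coordinates is cyclic. If $a$ and $b$ have coprime orders, then $\operatorname{supp}(a+b)=\operatorname{supp}a\cup\operatorname{supp}b$.

**Lemma 2.1.** *Let $B\subset\mathbb T_n$ be a finite subgroup.*

1. *$B$ is not a union of two proper subgroups. If it is a union of three, each has index $2$.*
2. *Let $H\subsetneq B$ be a subgroup, and let the $j$-th projection of $B$ have order $e$. The proportion of $b\in B\setminus H$ with $b_j=0$ is at most $1/e$. It is less than $1/e$ if the $j$-th projections of $H$ and $B$ differ.*
3. *If $p$ is prime and $a\in B$ has $pa\ne0$, then $a+B[p]$ contains an element of weight at least $\dim B[p]+1$.*

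*Proof.* (1) This is classical. By counting, two subgroups do not suffice, and among three, one has index $2$. Each of the other two has at most half of its elements in the complement of that one, so both have index $2$.

(2) Let $K$ be the kernel of the projection. The proportion equals
$$\frac1e\cdot\frac{1-1/[K+H:H]}{1-1/[B:H]}.$$

(3) All elements of the coset are nonzero on $R=\operatorname{supp}(pa)$. The projection of $B[p]$ to the coordinates outside $R$ has dimension $d\ge\dim B[p]-|R|+1$. Choose $d$ of these coordinates onto which $B[p]$ surjects. Some element of the coset is nonzero on all of them. ∎

Let $\nu(B)$ be the least number of cyclic subgroups covering $B$. It does not increase on passing to subgroups, and $\nu(B)=\prod_p\nu(B_p)$. For a nontrivial $p$-group, $\nu(B)=\sum_{b\notin pB}1/\varphi(\operatorname{ord}b)$. This gives the following values.

| $B$ | $(\mathbb Z/p)^k$ | $(\mathbb Z/p^c)^2$ | $\mathbb Z/27\times(\mathbb Z/3)^2$ | $(\mathbb Z/4)^3\times\mathbb Z/2$ | $\mathbb Z/32\times(\mathbb Z/4)^2$ |
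|---|---|---|---|---|---|
| $\nu(B)$ | $\frac{p^k-1}{p-1}$ | $p^{c-1}(p+1)$ | $29$ | $64$ | $64$ |

## 3. SNC $G$-planes with Property ★

We first express Property ★ in terms of the code. Put $N=\{a\in A:l(a)=3\}$.

**Proposition 3.1.** *An SNC $G$-plane has Property ★ if and only if $N\neq\emptyset$ and every $a\in A$ satisfies the following conditions.*

1. *$\operatorname{wt}(a)\le6$, with equality only if $a$ has order $2$.*
2. *If $\operatorname{wt}(a)=5$, then $a$ has order $3$ or $4$, or $a$ has order $6$ and $\operatorname{wt}(2a)\le4$.*
3. *If $\operatorname{wt}(a)=4$, then $\langle a\rangle$ contains at most one element of $N$.*

*Condition (3) is automatic if $4a=0$ or $6a=0$.*

*Proof.* By formula (3), Property ★ says that $l\le3$, that $N\ne\emptyset$, and that each cyclic subgroup meets $N$ at most once. Conditions (1) and (3) follow.

Suppose that $\operatorname{wt}(a)=5$. Then $a\neq-a$, and each pair $\pm b$ of generators of $\langle a\rangle$ meets $N$. So $a$ has order $3$, $4$ or $6$. In the last case $\pm2a$ would also meet $N$ if its weight were $5$. This proves (2).

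Conversely, elements of weight at most $3$ have $l\le2$. So do elements of order $2$ or $3$ and weight at most $4$, which also proves the last assertion. For $a$ as in (2) we have $l(\pm a)>1$, because in the case of order $6$ one coordinate equals $1/2$. Hence $\{l(a),l(-a)\}=\{2,3\}$, and the other multiples of $a$ have $l\le2$. ∎

For the rest of this section we assume Property ★ and put $k_p=\dim A[p]$. Then
$$p_g(X)=|N|\le\nu(A).$$

**Lemma 3.2.** *We have $4\le n\le10$. The order $m$ of any $a\in N$ satisfies $\varphi(m)\le20$, and in particular $m\le66$.*

*Proof.* An element of $N$ has weight at least $4$. If $A\ne A[2]$, the average weight on $A\setminus A[2]$ is at most $5$, and it is at least $n/2$ by Lemma 2.1(2).

In a binary code, let $a$ have maximal weight $w$. Since $\operatorname{wt}(b)+\operatorname{wt}(a+b)\le2w$, every $b$ has at most $w/2$ nonzero coordinates outside $\operatorname{supp}a$. Iterating on those coordinates gives $n\le6+3+1$ when $A=A[2]$.

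For the order we argue as in [FPU, Section 4]. The minimal model $S$ of $Y_{\langle a\rangle}$ has $p_g=1$, $q=0$ and $K_S^2\ge0$. Noether's formula gives $\dim T(S)\le21$. The group $\mathbb Z/m$ acts faithfully on $H^{2,0}(S)$, so $\varphi(m)\le21$. Finally, $21$ is not a value of $\varphi$. ∎

### 3.1. Branch curves of degree at least five

By Proposition 3.1, an element whose order is not $1,2,3,4$ or $6$ has weight at most $4$.

**Lemma 3.3.** *Let $n\ge5$. Then $A=A_2\oplus A_3$. If $3A_3\ne0$, then $A_2$ and $3A_3$ are cyclic and $k_3\le3$.*

*Proof.* Let $p$ be an odd prime for which $\Omega=\{b\in A_p:3b\ne0\}$ is nonempty. Write $A=A_p\oplus A'$, $R=\operatorname{supp}A_p$ and $\Sigma=\operatorname{supp}(3A_p)$, so that $|\Sigma|\ge2$. For $b\in\Omega$ and $c\in A'$ we have
$$|\operatorname{supp}b\cup\operatorname{supp}c|\le4.\tag{4}$$

We apply Lemma 2.1(2) to $\Omega$. If $p\ge5$, then $R=\Sigma$, and each of these coordinates vanishes with proportion less than $1/5$. If $p=3$, the proportion is less than $1/9$ on $\Sigma$ and at most $1/3$ on $R\setminus\Sigma$. Hence, whenever $J\subset R$ has $|J|\le5$ and $|J\setminus\Sigma|\le2$, some $b\in\Omega$ is nonzero on all of $J$.

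Suppose that $|R|\le4$, and take $J=R$. By (4), the kernels of any $5-|R|$ coordinates outside $R$ cover $A'$. Lemma 2.1(1) shows that $|R|=2$ and that all coordinates outside $R$ take values in $\{0,1/2\}$. At most two of them are nonzero on any element. Thus $l<3$ on $A$, a contradiction.

So $|R|\ge5$. If $|\Sigma|\ge3$ we could take $|J|=5$, contradicting (4). Hence $|\Sigma|=2$, so $p=3$ and $3A_3$ is cyclic. Given $j\notin\Sigma$, choose $J\supset\Sigma$ of size $4$ avoiding $j$. Then (4) shows that $A'$ vanishes at $j$. Therefore $A'$ is cyclic. Lemma 2.1(3), applied to an element of $\Omega$, gives $k_3\le3$. ∎

Define
$$A_{\max}=\{a\in\mathbb T_5:\ 6a=0,\ 2a_5=0\}.$$

**Proposition 3.4.** *Let $n\ge5$, and suppose that $A$ has no element of order $64$ or $81$. Then either $p_g(X)\le64$, or $n=5$ and $A\subset A_{\max}$ after a permutation of the coordinates.*

*Proof.* If $3A_3\ne0$, Lemma 3.3 embeds $A_3$ in $\mathbb Z/27\times(\mathbb Z/3)^2$ and gives $\nu(A)\le29$. So assume that $3A_3=0$, and put $R=\operatorname{supp}A_3$.

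*Step 1: elementary groups.* A code of dimension $k$ over $\mathbb F_p$ surjects onto some $k$ coordinates. If $A=A[2]$, this gives $k_2\le6$ and $\nu(A)\le63$.

For $w\in\{4,5\}$, a vector of $\mathbb T_n$ with $w$ coordinates equal to $1/3$ has weight greater than $w$. So if $A_3$ has all weights at most $w$, then $k_3<w$. In particular, $A=A_3$ gives $\nu(A)\le40$.

*Step 2: the group $A_3$ when $A_2\neq0$.* An element of $A_3$ of weight $5$, added to an element of order $2$, would violate Proposition 3.1. So $A_3$ has all weights at most $4$, and $k_3\le3$. Its average weight is $2|R|/3<4$, so $|R|\le5$.

We claim that $k_3=3$ forces $|R|=4$. Otherwise $A_3$ is a hyperplane $f^\perp$ in the sum-zero subspace of $\mathbb F_3^5$, with $f$ in that subspace. The vectors of weight $5$ in the subspace are $\pm u_j$, where $u_j=(1,1,1,1,1)+e_j$. None lies in $A_3$, so $f_j=f\cdot u_j\neq0$ for all $j$. Thus $f=\pm u_j$ for some $j$, and $A_3$ vanishes at $j$, a contradiction.

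Hence, if $k_3=3$, then $A_3$ is the whole sum-zero ternary code on four coordinates. In particular it has an element of weight $4$.

*Step 3: exponent $6$.* Lemma 2.1(3), with $p=2$ and $0\ne a\in A_3$, gives $k_2\le4$. If $k_3\le2$, then $\nu(A)\le15\cdot4=60$.

If $k_3=3$, add an element of $A_3$ of weight $4$ to the elements of $A_2$. This shows that each of them has at most one nonzero coordinate outside $R$. By Lemma 2.1(1), $n=5$ and $A\subset A_{\max}$.

*Step 4: exponent $4$.* Lemma 2.1(3) gives $k_2\le4$. Unless $A\cong(\mathbb Z/4)^4$, the group embeds in $(\mathbb Z/4)^3\times\mathbb Z/2$, and $\nu(A)\le64$.

Let $A\cong(\mathbb Z/4)^4$. Then $A[2]=2A$ has dimension $4$ and all weights at most $4$, so some $2a$ has support $J$ of size $4$. Elements of $a+A[2]$ have at most one nonzero coordinate outside $J$. Hence the projection of $A[2]$ outside $J$ has dimension $1$, and $A[2]$ contains all even words on $J$. The weight bound forces the nonzero vector of this projection to have weight $1$. Thus $A[2]$ is the code of all even words on five coordinates.

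If $\operatorname{wt}(2b)=4$, some element of $b+A[2]$ is nonzero on these five coordinates, so $b$ vanishes elsewhere. Such elements $b$ generate $A$. Therefore $A=\mathbb T_5[4]$, and $p_g(X)=35$ by Example 5.2.

*Step 5: $A_3\ne0$ and $A_2\ne A[2]$.* For $a\in A_2\setminus A[2]$ and $0\ne b\in A_3$, the union of the supports has size at most $4$. So $k_2\le3$ by Lemma 2.1(3). Since such elements $a$ generate $A_2$, we also have $\operatorname{supp}A_2\subset\operatorname{supp}b$ whenever $\operatorname{wt}(b)=4$. As $n\ge5$, Step 2 excludes $k_3=3$.

Suppose that $k_3=2$. Each coordinate in $R$ vanishes on exactly one of the four lines of $A_3$.

- If $|R|=5$, three lines have weight $4$, with three different zero coordinates. So $A_2$ is supported on two coordinates, and $\nu(A)\le4$.
- If $|R|=4$, no line has weight $4$, because $n\ge5$. So all four have weight $3$, and $A_3$ contains $\frac13(1,1,1,0)$ and $\frac13(0,1,1,1)$. Their difference has weight $2$, a contradiction.
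- If $|R|=3$, some $b$ has support $R$. Then $A_2$ is covered by $A[2]$ and the kernels of two coordinates outside $R$. So $|A_2|=2|A[2]|\le16$ and $\nu(A)\le60$.

If $k_3=1$ and $4A_2=0$, then $|A_2|\le64$ and $\nu(A)\le63$.

*Step 6: $A_3$ cyclic or zero, and $4A_2\ne0$.* This is the only remaining case. Elements outside $H=\{a:12a=0\}$ have weight at most $4$, so $k_2\le3$. It suffices to show that $B=12A$ is cyclic. Indeed, $A_2$ then embeds in $\mathbb Z/32\times(\mathbb Z/4)^2$, and $\nu(A)\le64$.

Suppose that $B$ is not cyclic, and put $\Sigma=\operatorname{supp}B$. On $A\setminus H$, each coordinate in $\Sigma$ vanishes with proportion less than $1/8$, and any coordinate vanishes with proportion at most $1/2$. So $|\Sigma|\ge4$ would give an element of weight at least $5$ outside $H$.

Hence $|\Sigma|=3$, and $B[2]$ consists of all even words on $\Sigma$. Since $[A:H]\ge4$, Lemma 2.1(1) gives $a\notin H$ that is nonzero on two coordinates outside $\Sigma$. The element $12a$ is nonzero on at least two coordinates of $\Sigma$. Adding an element of $B[2]$ if necessary, we make $a$ nonzero on the third without changing $12a$. This again gives weight at least $5$ outside $H$, a contradiction. ∎

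### 3.2. Branch curves of degree four

Here we use the correspondence between finite subgroups of $\mathbb T_4$ and lattice tetrahedra; see [BH], and [CG] for the case of one interior point. For $B\subset\mathbb T_4$, put
$$\Lambda_B=\Big\{x\in\mathbb Q^4:\ \sum x_j=1,\ \ x\bmod\mathbb Z^4\in B\Big\}.$$
The tetrahedron $\Delta=\operatorname{conv}(e_1,\dots,e_4)$ has normalized volume $|B|$ with respect to $\Lambda_B$.

Let $I$ be the set of points of $\Lambda_A$ in the interior of $\Delta$. Reduction modulo $\mathbb Z^4$ identifies $I$ with $-N$. So $|I|=p_g(X)$, and no cyclic subgroup contains two points of $I$. The next inequality is of a kind familiar from simplices with one interior lattice point; compare [Pik].

**Lemma 3.5.** *Let $v\in I$. Let $0\ne k\in\mathbb Z_{\ge0}^4$ have a zero entry, and put $t=1+\sum k_j$. Then $v_j\le k_j/t$ for some $j$. In particular, all coordinates of $v$ are at most $1/2$, and at most one exceeds $1/3$.*

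*Proof.* Otherwise $tv-k$ lies in $I$ and in the cyclic group generated by $v$. It differs from $v$ at any coordinate with $k_j=0$. For the last statement, use permutations of $(1,0,0,0)$ and $(1,1,0,0)$. ∎

**Lemma 3.6.** *If $A_p$ is not cyclic, then no point of $I$ lies in $pA$.*

*Proof.* Suppose that $v\in I$ lies in $pA$. Its $p$-th roots in $\mathbb T_4$ are the elements $(v+k)/p$, where $k$ runs over the affine space $\Pi=\{k\in\mathbb F_p^4:\sum k_j=-1\}$. The roots in $A$ form an affine subspace $\Pi'$ of dimension at least $2$.

The vectors supported on $\{i,j\}$ form a line in $\Pi$ with direction $e_i-e_j$. These directions span, so $\Pi'$ meets one of the six lines. Lift a common point to a vector $k$ with entries in $[0,p-1]$. It has at most two nonzero entries, so $\sum k_j=p-1$. Then $(v+k)/p$ belongs to $I$ and contradicts Lemma 3.5. ∎

We also need the classification of hollow lattice $3$-polytopes [AWW, AKW]; see also [NZ].

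> A lattice $3$-polytope without interior lattice points has lattice width one, or has a lattice projection onto the triangle $\operatorname{conv}((0,0),(2,0),(0,2))$, or has normalized volume at most $36$.

**Proposition 3.7.** *If $n=4$, then $p_g(X)\le64$.*

*Proof.* We may replace $A$ by the subgroup generated by $I$. By Lemma 3.2, the exponents of $A_2,A_3,A_5$ are then at most $32,27,25$. Any other nontrivial $A_p$ has exponent $p\le19$.

*Case A: $A_2$ is cyclic.* Suppose first that $k_p=3$ for an odd prime $p$, so that $A\supset\mathbb T_4[p]$. Lift $x\in pA$ to $(0,1]^4$, and let $s=4-l(-x)$ be the sum of its coordinates. If $s\le p$, then $(x+(p-s)e_j)/p\in I$, so $x_j+p-s\le p/2$ for each $j$. Summing gives $2p\le3s$, with equality only if all $x_j$ are equal.

If $p\ge5$, this forces $p=5$ and $5A=0$, so $\nu(A)=31$. If $p=3$, every nonzero $x\in3A$ of odd order has $l(x)=l(-x)=1$, hence weight $2$. By Lemma 2.1(1), the odd part of $3A$ is supported on at most two coordinates. It is therefore cyclic, and $\nu(A)\le29$.

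Now suppose that all $k_p\le2$. If at most one Sylow subgroup is noncyclic, then $\nu(A)\le36$. If $A_p$ and $A_q$ are noncyclic with $p<q$, Lemma 3.6 shows that $pq$ divides the order of every point of $I$. Lemma 3.2 then gives $p=3$ and $q\le11$. It also shows that both groups are elementary and that the other Sylow subgroups are cyclic. Thus $\nu(A)\le4\cdot12=48$.

*Case B: $A_2$ is not cyclic.* By Lemma 3.6, $\Delta$ has no interior point in $\Lambda_{2A}$, so the classification applies.

If $|2A|\le36$, then $|I|\le36$. Indeed, doubling is injective on $I$, because all coordinates lie in $(0,1/2]$.

Suppose that $\Delta$ projects onto the triangle. On difference lattices, the projection has infinite cyclic kernel, and the image of the span of the $e_i-e_j$ contains $2\mathbb Z^2$. So $2A$ has a cyclic subgroup with quotient killed by $2$, and $4A$ is cyclic. Hence $\nu(A)\le\nu(\mathbb Z/32\times(\mathbb Z/4)^2)=64$.

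It remains to treat width one. An affine function with values $0$ and $1$ on the vertices is a sum of coordinates. So, after a permutation, $I$ lies in the plane $x_1+x_2=1/2$ or in the plane $x_1=1/2$.

We first bound collinear points. Let $w_1,\dots,w_s$ be all the points of $I$ on a line, with common difference $u$. Since $w_1-u\notin I$, some coordinate satisfies $0<w_{1,j}\le u_j$, and so $w_{s,j}\ge s\,w_{1,j}$. Thus, if the nonconstant coordinates lie in $[\alpha,\beta]$, then $s\le\beta/\alpha$.

*The plane $x_1+x_2=1/2$.* Suppose that $v\in I$ has $v_1>3/7$ and $v_3\ge v_4$. Then $v_3\le1/3$, so $v_4\ge1/6$. Lemma 3.5 with $k=(3,0,2,1)$ gives $v_3\le2/7$. Hence $v_4\ge3/14>1/5$, which contradicts the lemma with $k=(2,0,1,1)$.

By symmetry, all coordinates lie in $[1/14,3/7]$, so at most six points of $I$ are collinear. No two points of $I$ can then be congruent modulo $6$ in the plane lattice. Hence $|I|\le36$.

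*The plane $x_1=1/2$.* The other coordinates are at most $1/3$. Suppose that $v\in I$ has $v_4<1/42$ and $v_2\ge v_3$. Then $v_2+v_3>10/21$, so $v_3>1/7$. We apply Lemma 3.5 three times:

- $k=(3,2,1,0)$ gives $v_2\le2/7$, so $v_3>4/21>2/11$;
- $k=(5,3,2,0)$ gives $v_2\le3/11$, so $v_3>47/231>1/5$;
- $k=(2,1,1,0)$ gives a contradiction.

So the last three coordinates lie in $[1/42,1/3]$, and at most $14$ points of $I$ are collinear.

Suppose that $|I|\ge65$. Two points are congruent modulo $8$, so the plane lattice has a nonzero vector $u$ with $\|u\|_\infty<1/24$. Choose an affine function whose integer levels are the lattice lines parallel to $u$. Let $\omega$ be the length of its range on the open triangle $P=\Delta^\circ\cap\{x_1=1/2\}$.

The corner $P\cap\{x_2>1/3\}$ has no lattice point and is homothetic to $P$ with ratio $1/3$. Its chords parallel to $u$ have supremal length $1/6$ in the norm $\|\cdot\|_\infty$. By concavity, they are longer than $1/24$ on an open interval of levels of length at least $\frac34\cdot\frac\omega3$. This interval contains no integer, so $\omega\le4$. Thus $P$ meets at most four of the lattice lines, and $|I|\le56$, a contradiction. ∎

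### 3.3. Proof of Theorem 1.1, points (1) and (2)

Let $A^\flat\subset A$ be the subgroup of elements whose order is divisible by neither $64$ nor $81$. It contains $N$, by Lemma 3.2. Apply Propositions 3.4 and 3.7 to $A^\flat$, after deleting the coordinates that vanish on it.

If $p_g(X)>64$, then $A^\flat$ has exponent dividing $6$. This forces $A=A^\flat$, and so $A\subset A_{\max}$. By Example 5.1, $A_{\max}$ has Property ★ and has $66$ elements with $l=3$, which generate it. Hence $p_g(X)\le66$, with equality only for $A=A_{\max}$. The five coordinates of $A_{\max}$ are distinct functions, so in that case $D$ consists of five lines and $X$ is given by (1). This proves point (2).

By Lemmas 3.2 and 3.3, only the finiteness in point (1) remains. Fix $a\in N$. Its order is at most $66$, so $\{a_j\}\le1-1/66$ for all $j$. Cut $[0,1)^n$ into $66^n$ half-open cubes of side $1/66$.

Suppose that $b,b'\in A$ have representatives in the same cube, and let $\delta$ be their difference. Then $\sum\delta_j=0$, since it is an integer of absolute value less than $1$. Also $\{a_j+\delta_j\}\ge\{a_j\}+\delta_j$. Hence $a+b-b'\in N$. Each cube therefore contains at most $66$ elements of $A$, and $|G|\le66^{11}$. Since $n\le10$, there are finitely many families. ∎

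## 4. The Hodge structures of $G$-planes

Let $X$ be any $G$-plane, with an equivariant resolution $\widetilde X$. We call a morphism of Hodge structures *compatible* if, for each $\ell$, it is Galois equivariant over some finitely generated field of definition.

For a cyclic subgroup $C\subset A$, let $T_C\subset T(\widetilde X)$ be the rational summand whose characters are the generators of $C$. Pullback identifies the transcendental cohomology of a quotient with the invariant part. As in [FPU, Section 6], we obtain orthogonal decompositions
$$T(\widetilde X)=\bigoplus_{C}T_C,\qquad T(\widetilde Y_B)\cong\bigoplus_{C\subset B}T_C.\tag{5}$$
They are induced by algebraic correspondences, so they are compatible. A summand vanishes exactly when it has no $(2,0)$-part.

*Proof of Theorem 1.1, point (3).* By formula (3), the nonzero summands are the $T_{\langle a\rangle}$ with $a\in N$. Distinct elements of $N$ give distinct summands, and $T_{\langle a\rangle}\cong T(\widetilde Y_{\langle a\rangle})$. Since $p_g(Y_{\langle a\rangle})=1$, Morrison's theorem applies. ∎

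### 4.1. Monodromy of cyclic planes

Fix $C=\langle a\rangle$ of order $m\ge2$, and discard the components of $D$ on which $a$ vanishes. Put $E=\mathbb Q(\zeta_m)$. The *faithful part* of a $\mathbb Q[\mu_m]$-module is the summand on which the group algebra acts through $E$.

Let $\mathcal B\subset\prod_iH^0(\mathcal O(d_i))$ be the open set of tuples $f=(f_i)$ that define smooth curves with SNC union $D_f$. The equation $w^m=\prod f_i^{m\{a(\gamma_i)\}}$ defines an étale cover $U_f$ of $\mathbb P^2\setminus D_f$. Let $Y_f$ be the corresponding cyclic plane.

Points over $D_f$ have nontrivial stabilizers, so $H^j(Y_f)$ and $H^j_c(U_f)$ have the same faithful part. It vanishes for $j\ne2$. For $j=2$ these spaces form a polarizable variation of Hodge structure $\mathbb V$ on $\mathcal B$, of rank $e(\mathbb P^2\setminus D_f)$ over $E$. We index its complex eigenspaces $\mathbb V_b$ by the generators $b$ of $C$, so that
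$$h^{2,0}(\mathbb V_b)=\binom{l(b)-1}{2},\qquad h^{0,2}(\mathbb V_b)=\binom{l(-b)-1}{2}.$$

We study the monodromy by Katz's method of moments [Ka2].

**Lemma 4.1.** *Each $\mathbb V_b$ is irreducible or zero. If $l(b),l(-b)\ge3$, the Zariski closure of its monodromy group contains the special linear group when $m>2$, and the special orthogonal group when $m=2$.*

*Proof.* Let $M_{2k}$ be the dimension of the space of flat endomorphisms of $\mathbb V_b^{\otimes k}$. By generic base change, it can be computed on the corresponding $\ell$-adic sheaf in large characteristic. That sheaf is lisse and pure of weight $2$, with trace function
$$t(f)=\sum_{x\in\mathbb P^2(\mathbb F_q)}\ \prod_i\chi_i(f_i(x)).$$
Here the $\chi_i$ are nontrivial multiplicative characters, extended by zero, and their orders have least common multiple $m$.

By Deligne's theory of weights [De3], $M_{2k}$ is the upper limit, over finite extensions $\mathbb F_q$, of the mean of $q^{-2k}|t|^{2k}$ on $\mathcal B(\mathbb F_q)$. The terms are nonnegative, so
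$$M_{2k}\le\limsup_q\ q^{-2k}\,\mathbb E|t|^{2k},$$
where $\mathbb E$ is the mean over *all* tuples $f$.

The values of a form at two distinct points are independent and uniformly distributed. Hence $\mathbb E|t|^2\le q^2+q+1$ and $M_2\le1$. Since the monodromy is semisimple, this proves the first assertion.

For the second we have $n=\sum d_i\ge6$. Write $\mathbb E|t|^4=\sum_{x_1,\dots,x_4}\prod_ic_i$, where
$$c_i=\mathbb E\,\chi_i(f_i(x_1)f_i(x_2))\,\overline{\chi_i}(f_i(x_3)f_i(x_4)).$$
If some point occurs only once and imposes a condition independent of the others, then $c_i=0$. If the four values satisfy a single linear relation with all coefficients nonzero, Gauss sums give $|c_i|\le1/q$. There are three cases.

- *At most two distinct points.* The two pairings of $\{x_1,x_2\}$ with $\{x_3,x_4\}$ each contribute at most $q^4+O(q^3)$. The pairing $x_1=x_2\ne x_3=x_4$ contributes at most this amount if $m=2$, and zero otherwise. The remaining terms contribute $O(q^2)$.
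- *At least three distinct points, all collinear.* There are $O(q^6)$ such quadruples. We have $c_i=O(q^{-1/2})$ for $d_i=1$ by Weil's bound, $|c_i|\le1/q$ for $d_i=2$, and $c_i=0$ for $d_i\ge3$. The total is $O(q^{6-n/2})$.
- *Points not all collinear.* The product vanishes unless the four points are in general position and all $d_i=1$. The total is $O(q^{8-n})$.

So $M_4\le2$ if $m>2$, and $M_4\le3$ if $m=2$. Larsen's alternative [Ka2] says that a reductive subgroup of $GL(V)$ with $M_4=2$ contains $SL(V)$ or is finite modulo scalars. Likewise, a reductive subgroup of $O(V)$ with $M_4=3$ contains $SO(V)$ or is finite.

The connected monodromy group is semisimple [De1], so in either exceptional case the monodromy is finite. The Hodge subbundles are then flat, by the theorem of the fixed part. This contradicts irreducibility, since $h^{2,0}$ and $h^{0,2}$ are both positive. ∎

### 4.2. Comparison with abelian varieties

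The branch curve of $X$ may now have arbitrary singularities.

**Lemma 4.2.** *If $C=\langle a\rangle$ has order at most $2$ and $l(a)\le3$, then $T_C=0$ or $Y_C$ is birational to a K3 surface.*

*Proof.* If $T_C\ne0$, then $l(a)=3$. So $Y_C$ has trivial dualizing sheaf and $H^1(\mathcal O)=0$. A generator of the dualizing sheaf extends holomorphically to a resolution, so the singularities are rational double points. ∎

For larger orders we use van Geemen's half twist [vG], which van Geemen and Izadi [vGI] applied to cyclic covers with smooth branch locus. Step 2 below follows the monodromy argument of Deligne [De2], in the form used by Moonen [Moo] for Hodge structures with an action of a CM field.

**Proposition 4.3.** *Let $C$ have order $m\ge3$, and suppose that $\min(l(b),l(-b))\le2$ for all its generators $b$. Then there are abelian varieties $Z$ and $Z_\Phi$ with $E$-action, the second of CM type, and a compatible embedding*
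$$T_C\hookrightarrow H^1(Z)\otimes H^1(Z_\Phi).$$
*Moreover $\dim_EH^1(Z)\le\operatorname{rk}_E\mathbb V$. If $l\le3$ on $C$, then every eigenspace of $E$ on $H^1(Z,\mathbb C)$ has $\min(h^{1,0},h^{0,1})\le1$.*

*Proof.* *Step 1: the half twist.* From each pair $\pm b$ of generators, choose one with $h^{0,2}(\mathbb V_b)=0$. This defines a CM type $\Phi$ of $E$. Let $Z_\Phi$ be an abelian variety over $\overline{\mathbb Q}$ with this CM type, and put
$$\mathbb W=\operatorname{Hom}_E(H^1(Z_\Phi),\mathbb V).$$
This is a polarizable variation of type $(1,0),(0,1)$ with an invariant lattice. For $b\in\Phi$ it has $h^{1,0}(\mathbb W_b)=h^{2,0}(\mathbb V_b)$.

By Riemann's theorem and Borel's algebraicity theorem, $\mathbb W$ is the first cohomology of an abelian scheme $\mathcal Z\to\mathcal B$ with $E$-action [De1, 4.4.3]. We obtain an isomorphism of variations
$$\xi\colon\mathbb V\xrightarrow{\ \sim\ }\mathbb V':=\mathbb W\otimes_EH^1(Z_\Phi).$$
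The target is a direct summand of $\mathbb W\otimes_{\mathbb Q}H^1(Z_\Phi)$, cut out by an idempotent of $E\otimes E$.

*Step 2: Galois equivariance.* We may assume that $\mathbb V\ne0$. By Lemma 4.1, the $E$-linear flat endomorphisms of $\mathbb V$ and of $\mathbb W$ are just $E$.

Spread $\mathcal Z$ out over $\mathcal B\times\mathcal T$, with $\mathcal T$ a connected smooth $\overline{\mathbb Q}$-variety, and specialize at a $\overline{\mathbb Q}$-point of $\mathcal T$. The new variation has the same underlying $E$-local system as $\mathbb W$, and the same Hodge numbers on each eigenspace. By the theorem of the fixed part, a flat isomorphism between the two has pure type $(j,-j)$ on each eigenspace. The Hodge numbers force $j=0$. So we may assume that $\mathcal Z$, $Z_\Phi$ and all the actions are defined over a number field $k$.

The Galois group of $k$ acts on the rank one module $(E\otimes\mathbb Q_\ell)\,\xi$ through a character $\psi$. At a point $f\in\mathcal B(k)$ we get
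$$\psi^{\operatorname{rk}_E\mathbb V}=\det\nolimits_E\mathbb V'_{f,\ell}\otimes\big(\det\nolimits_E\mathbb V_{f,\ell}\big)^{-1}.$$
Both fibres, with their $E$-actions, are cut out by algebraic correspondences from smooth projective varieties. Their graded de Rham realizations are isomorphic $E\otimes k$-modules, because they become isomorphic over $\mathbb C$.

By the Hodge–Tate comparison [Fa], the character above has all Hodge–Tate weights zero at every place over $\ell$. So inertia at those places has finite image [Sen]. The character is abelian and unramified almost everywhere, so it has finite order by class field theory. After a finite extension of $k$, the map $\xi$ is therefore an isomorphism of $\ell$-adic sheaves on $\mathcal B_k$.

This proves the proposition when the given tuple $f$ lies in $\mathcal B$.

*Step 3: singular branch curves.* Otherwise choose $g\in\mathcal B$ and consider the family $f+s^eg$. Take $e$ so that $\mathcal Z$ has semistable reduction at $s=0$, and let $Z$ be the abelian part of the special fibre. We use limit mixed Hodge structures [PS, Chapter 11]. Each map below also exists on étale nearby cycles. It is equivariant for the Galois group of $K((s))$, where $K$ is a sufficiently large finitely generated field of definition.

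Take an equivariant resolution $\mathcal S$ of the total space of the cyclic covers, such that the special fibre $\mathcal S_0$ has SNC support. One component $S_0$ of this fibre is birational to $Y_C$. Classes in $T(S_0)$ restrict to zero on all double curves. Extending by zero on the other components gives
$$T_C\hookrightarrow\operatorname{gr}^W_2H^2(\mathcal S_0).$$

The general fibre has $H^1=0$. The Wang and localization sequences then show that the kernel of $H^2(\mathcal S_0)\to H^2_{\lim}$ is spanned by the classes of the components. The faithful part of $H^2_{\lim}$ is the sum of $\mathbb V_{\lim}$ and a space spanned by classes of exceptional curves. Since $T_C$ has no nonzero subobject or quotient of type $(1,1)$, we obtain
$$T_C\hookrightarrow\operatorname{gr}^W_2\mathbb V_{\lim}\ \cong\ \operatorname{gr}^W_1\mathbb W_{\lim}\otimes_EH^1(Z_\Phi)=H^1(Z)\otimes_EH^1(Z_\Phi).$$
On each eigenspace, the Hodge numbers of $H^1(Z)$ are at most those of $\mathbb W$. This gives the last two assertions. ∎

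*Proof of Theorem 1.3.* If (2) holds, apply (5), Lemma 4.2 and Proposition 4.3. The Hodge structures of K3 surfaces are of abelian type by the Kuga–Satake construction.

Suppose that (2) fails for $b\in A$, and take $C=\langle b\rangle$. Then $l(b),l(-b)\ge3$, and $l(b)\ge4$ if $m=2$. At a very general point, the Mumford–Tate group of $\mathbb V$ contains the connected monodromy group [An1].

By Lemma 4.1, its Lie algebra has a nonzero part of type $(-2,2)$. Indeed, for $m>2$ we may take any nonzero map $\mathbb V_b^{2,0}\to\mathbb V_b^{0,2}$. For $m=2$ we take a skew one, which exists because $h^{2,0}\ge3$. For a Hodge structure of abelian type, this Lie algebra has only the types $(-1,1)$, $(0,0)$ and $(1,-1)$. ∎

### 4.3. The Mumford–Tate conjecture

Vasiu [Va, 1.3.4 and 1.3.5] proves the conjecture for an abelian variety over a number field if each $\mathbb Q$-simple factor of its adjoint Mumford–Tate group satisfies one of the following conditions:

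- it has a real factor $SU(1,r)^{\rm ad}$;
- it has type $A_r$, with $r+1$ prime or equal to $4$;
- it has type $B_r$.

**Lemma 4.4.** *Let $Z$ be a complex abelian variety with an action of $E$. Suppose that $\dim_EH^1(Z)\le5$, or that every eigenspace of $E$ has $\min(h^{1,0},h^{0,1})\le1$. Then $Z$ satisfies the Mumford–Tate conjecture.*

*Proof.* By Serre [Ser, §10.6], $Z$ has a specialization over a number field with the same $\ell$-adic image. The Hodge tensors of this specialization are Tate classes, by Deligne's theorem on absolute Hodge classes. They are thus monodromy invariant up to finite index, and so are Hodge on every fibre. Hence the Mumford–Tate group is also unchanged, and we may work over a number field.

The Mumford–Tate group preserves each eigenspace of $E$. In the first case its simple factors therefore have type $A_1,\dots,A_4$ or $B_2$, and Vasiu's theorem applies.

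In the second case, each $\mathbb Q$-simple factor has a complex simple factor $\mathfrak s$ on which the Hodge cocharacter is nontrivial. Choose an irreducible summand $U$ of an eigenspace on which $\mathfrak s$ acts nontrivially. The cocharacter has two weights on $U$, one of multiplicity one. An irreducible Lie subalgebra of $\mathfrak{gl}(U)$ containing the scalars and a projector of rank one is all of $\mathfrak{gl}(U)$ [Ka1, Theorem 1.1]. So $\mathfrak s=\mathfrak{sl}(U)$, with real form $\mathfrak{su}(1,\dim U-1)$, and Vasiu's theorem applies again. ∎

*Proof of Theorem 1.2.* Both hypotheses imply (2). By (5), Lemma 4.2 and Proposition 4.3, $H^2(\widetilde X)$ embeds compatibly in the realization of a motive
$$M=\mathbb Q(-1)^{\oplus\rho}\ \oplus\ \bigoplus_iH^2(S_i)\ \oplus\ \bigoplus_jH^1(Z_j)\otimes H^1(Z_{\Phi_j}),$$
where the $S_i$ are K3 surfaces.

Under the first hypothesis, all these abelian varieties satisfy Lemma 4.4. Under the second, characters supported in degree at most $4$ have $l\le3$. For the other characters, $\operatorname{rk}_E\mathbb V=13-\delta\le5$, where $\delta\ge8$ is the number of nodes of an SNC quintic made of lines and conics. So Lemma 4.4 applies here too.

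The motive of a K3 surface is abelian and satisfies the Mumford–Tate conjecture, by work of André and Tankeev [An2, An3]. By Commelin [Com, Theorem 10.3], abelian motives satisfying the conjecture are closed under direct sums and tensor products. So the conjecture holds for $M$. The Mumford–Tate group and the connected $\ell$-adic monodromy group of $H^2(\widetilde X)$ are the images of those of $M$, and therefore agree. ∎

*Proof of Theorem 1.1, point (4).* Property ★ implies the first hypothesis of Theorem 1.2, and $\widetilde X$ has no odd cohomology. The Tate conjecture follows by the Lefschetz theorem on $(1,1)$-classes. ∎

## 5. Explicit examples

**Example 5.1.** The surface (1) is a double cover of the Fermat sextic. The map $z_j=x_j^6$ makes it a cover of the plane $\sum z_j=0$, branched along the lines $z_j=0$ and $\sum c_jz_j=0$. These lines are in general position exactly when the $c_j$ are distinct, and every such configuration of five lines arises in this way. The group is $(\mu_6^4\times\mu_2)/\mu_6$, of order $432$, and the code is $A_{\max}$.

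An element $a\in A_{\max}$ of weight $5$ has order $6$ and $\operatorname{wt}(2a)\le4$. So Property ★ holds by Proposition 3.1. There are $(5^4-1)/6=104$ elements of weight $5$, and half of them lie in $N$. The other elements of $N$ are the negatives of

- the ten vectors $\frac16(i_1,i_2,i_3,i_4,0)$ with $i_j>0$ and $\sum i_j=6$;
- the four vectors obtained from $\frac16(1,1,1,0,3)$ by permuting the first four entries.

These fourteen vectors generate $A_{\max}$, and $p_g(X)=52+14=66$.

The surface is smooth with $K_X=\mathcal O(5)$. So it is minimal of general type, with $K_X^2=300$ and $b_2=502$. By Lemma 4.1, on a very general member $T(X)$ has $52$ summands of rank $6$ and $14$ of rank $2$. Its Picard number is therefore $162$.

**Example 5.2.** The code $\mathbb T_5[4]$ has Property ★ by Proposition 3.1. The corresponding covers are the smooth complete intersections of two diagonal quartics in $\mathbb P^4$. They have $K_X=\mathcal O(3)$, so $p_g(X)=35$ and $K_X^2=144$.

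**Example 5.3.** Let $f$ be a reduced cubic form, let $h$ be a linear form not dividing $f$, and let $m\ge4$. The cyclic plane $w^m=fh^{m-3}$ satisfies the first hypothesis of Theorem 1.2. When $fh=0$ has simple normal crossings, formula (3) gives $p_g=\lceil m/3\rceil-1$. Thus Theorem 1.2 applies to surfaces of every positive geometric genus.
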